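\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VR}{\mathcal{V}_{\mathcal{R}}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lv}{\vec{\ell}}
\newcommand{\gen}{\Sigma^{\mathrm{gen}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Robin--Neumann gaps on metric graphs]{Sharp mean value and limiting distribution of the Robin--Neumann gaps on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the sum of the first $N$ differences between Robin and Neumann eigenvalues of a metric graph, with an error that is optimal up to an absolute constant. The estimate is uniform in the graph and in the couplings, which may have either sign, depend on $N$, or be infinite. It extends to all self-adjoint vertex conditions. For fixed couplings, it shows that the mean gap converges at the rate $1/N$.

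We also settle the conjecture of Band, Schanz and Sofer on the absolute continuity of the distribution of the gaps. It is false as stated. For rationally independent edge lengths, it holds exactly when the graph has no loops.

The main tool for the mean value is a local Weyl law with an explicit remainder.
\end{abstract}

\maketitle

\section{Introduction}

Rudnick, Wigman and Yesha \cite{RWY} showed that the differences between the Robin and Neumann eigenvalues of a planar domain have a limiting mean value. Frank and Larson \cite{FL} extended this to Lipschitz domains in any dimension. On metric graphs, these Robin--Neumann gaps (RNG) were first studied for stars, by Rivi\`ere and Royer \cite{RR}. Band, Schanz and Sofer \cite[Thm.~1.3]{BSS} found the limiting mean on every compact graph:
\begin{equation}\label{eq:old}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N d_n(\sigma)=\frac{2}{|\Gamma|}\sum_{v}\frac{\sigma_v}{\deg(v)}.
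\end{equation}
Bifulco and Kerner obtained it independently, allowing couplings of both signs, bounded potentials and, later, $\delta'$ conditions \cite{BK1,BK2}.

These results on graphs concern fixed couplings and give no rate of convergence. Finer information is contained in the trace formula of Freitas and Lipovsk\'y \cite{FrLi}, but their class of vertex conditions excludes the Kirchhoff and $\delta$-type conditions at vertices of degree at least two. For couplings comparable to the wave number, \cite[\S8]{BSS} proposes a formula for the local mean of the gaps, supported by a heuristic derivation and by numerics. The same paper conjectures that the gaps have an absolutely continuous distribution whenever the edge lengths are not all commensurate \cite[Rem.~1.9]{BSS}.

Here we replace \eqref{eq:old} by a sharp estimate valid for the whole range of couplings (Theorem \ref{thm:mean}) and for all self-adjoint vertex conditions (Theorem \ref{thm:general}). In particular, we prove the formula for the local mean. These results rest on a quantitative local Weyl law (Theorem \ref{thm:weyl}), which also lets us treat potentials that are arbitrary finite measures (Theorem \ref{thm:potential}). Finally, we disprove the conjecture and prove a corrected form of it (Theorem \ref{thm:distribution} and Section \ref{sec:discussion}).

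\subsection{Basic definitions and notations}

Let $\Gamma$ be a compact connected metric graph with vertex set $\V$ and $E$ edges. We write $\lv=(\ell_e)$ for the edge lengths, $|\Gamma|$ for their sum and $\lmin$ for their minimum. A \emph{loop} is an edge whose two ends coincide; it contributes two to the degree of its vertex.

For $\sigma=(\sigma_v)\in(-\infty,\infty]^{\V}$, consider the operator $-d^2/dx^2$ on continuous functions satisfying
\[
\sum_{e\sim v}f'|_e(v)=\sigma_v f(v),\qquad v\in\V.
\]
Derivatives point into the edges, and $\sigma_v=\infty$ means $f(v)=0$. The eigenvalues are $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots$, and the RNG are
\[
d_n(\sigma)=\lambda_n(\sigma)-\lambda_n(0).
\]

To describe general vertex conditions, let $F,F'\in\C^{2E}$ collect the values and derivatives of $f$ at the ends of the edges. Given an orthonormal basis $(u_j)$ of $\C^{2E}$ and $\alpha\in(-\infty,\infty]^{2E}$, let $H_\alpha$ be the Laplacian with the conditions
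\begin{equation}\label{eq:conditions}
\langle F',u_j\rangle=\alpha_j\langle F,u_j\rangle\quad(\alpha_j<\infty),\qquad \langle F,u_j\rangle=0\quad(\alpha_j=\infty).
\end{equation}
Every self-adjoint Laplacian on $\Gamma$ is of this kind \cite[Thm.~1.4.4]{BKu}. Its quadratic form is
\[
\int_\Gamma|f'|^2+\sum_{\alpha_j<\infty}\alpha_j|\langle F,u_j\rangle|^2,
\]
defined on the edgewise $H^1$ functions that satisfy the second group of conditions in \eqref{eq:conditions}. The Robin conditions arise as follows. For each vertex take $u_v$ to be the normalized indicator of the edge ends at $v$, put $\alpha_v=\sigma_v/\deg(v)$, and let all other $\alpha_j$ be infinite.

For $t\in(-\infty,\infty]$ and $K>0$, set
\[
A(t,K)=K\arctan\frac tK,\qquad \Phi(t,K)=\frac2\pi\int_0^K A(t,k)\,dk-\min(t,0)^2 .
\]

\subsection{Main results}

\begin{thm}\label{thm:mean}
Let $\sigma\in(-\infty,\infty]^\V$, $N\ge4|\Gamma|/\lmin$ and $K=\pi N/|\Gamma|$. Then
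\begin{equation}\label{eq:mean}
\left|\sum_{n=1}^N d_n(\sigma)-\sum_{v\in\V}\Phi\Big(\frac{\sigma_v}{\deg(v)},K\Big)\right|\le\frac{11}{\lmin}\sum_{v\in\V}A\Big(\frac{|\sigma_v|}{\deg(v)},K\Big).
\end{equation}
In particular, if all $\sigma_v$ are finite, then
\begin{equation}\label{eq:rate}
\left|\frac1N\sum_{n=1}^N d_n(\sigma)-\frac2{|\Gamma|}\sum_{v\in\V}\frac{\sigma_v}{\deg(v)}\right|\le\frac1N\sum_{v\in\V}\left(\frac{11|\sigma_v|}{\lmin\deg(v)}+\frac{\sigma_v^2}{\deg(v)^2}\right).
\end{equation}
The constant $11$ in \eqref{eq:mean} cannot be replaced by a number smaller than $1$, and the rate $1/N$ in \eqref{eq:rate} cannot be improved.
\end{thm}

\begin{rem}\label{rem:window}
Let all $\sigma_v\ge0$, let $4|\Gamma|/\lmin\le N<N'\le2N$, and put $K=\pi N/|\Gamma|$. Subtracting two instances of \eqref{eq:mean} gives
\[
\frac1{N'-N}\sum_{N<n\le N'}d_n(\sigma)=(1+\theta)\,\frac{2K}{|\Gamma|}\sum_{v}\arctan\frac{\sigma_v}{\deg(v)K},
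\]
where $|\theta|$ is at most an absolute constant times $\frac{|\Gamma|}{\lmin(N'-N)}+\frac{N'-N}{N}$. This is the local mean predicted in \cite[\S8]{BSS}. For domains, the regime of couplings comparable to the wave number was analyzed in \cite{FG}.
\end{rem}

The estimate \eqref{eq:mean} is a special case of the following.

\begin{thm}\label{thm:general}
Let $H_\alpha$ and $H_{\alpha'}$ be defined with the same basis $(u_j)$, and let $\lambda_n,\lambda_n'$ be their eigenvalues. For $N\ge4|\Gamma|/\lmin$ and $K=\pi N/|\Gamma|$,
\[
\left|\sum_{n=1}^N(\lambda_n'-\lambda_n)-\sum_j\big(\Phi(\alpha_j',K)-\Phi(\alpha_j,K)\big)\right|\le\frac{11}{\lmin}\sum_j\big|A(\alpha'_j,K)-A(\alpha_j,K)\big|.
\]
\end{thm}

Operators with different bases are compared through a third one. For $H_\alpha$, let $p$ be the number of infinite $\alpha_j$, let $\tau$ be the sum of the finite ones, and write $k_n=\sqrt{\max(\lambda_n,0)}$.

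\begin{cor}\label{cor:pairs}
Any two self-adjoint Laplacians on $\Gamma$ satisfy
\begin{align*}
\sum_{n=1}^N(\lambda_n'-\lambda_n)&=\frac{\pi^2(p'-p)}{2|\Gamma|^2}N^2+O(N),\\
\sum_{n=1}^N(k_n'-k_n)&=\frac{\pi(p'-p)}{2|\Gamma|}N+O(\log N).
\end{align*}
If they have the same form domain, then $\sum_{n\le N}(\lambda_n'-\lambda_n)=2(\tau'-\tau)N/|\Gamma|+O(1)$.
\end{cor}

The local Weyl law on graphs was proved without a remainder in \cite{BHJ,BSS,BK1,BK2}. We need the following version.

\begin{thm}\label{thm:weyl}
Let $f_n$ be orthonormal eigenfunctions of $H_\alpha$, with boundary values $F_n$. If $t=\alpha_j$ is finite and $k>2/\lmin$, then
\[
\Bigg|\sum_{\lambda_n\le k^2}|\langle F_n,u_j\rangle|^2-\partial_t\Phi(t,k)\Bigg|\le\frac{4}{\lmin-2/k}\cdot\frac{k^2}{k^2+t^2}.
\]
The same holds for the sum over $\lambda_n<k^2$.
\end{thm}

Next, let $q$ be a finite signed Borel measure on $\Gamma$. Let $\lambda_n(q)$ be the eigenvalues of the form $\int|f'|^2+\int|f|^2dq$ on continuous $H^1$ functions. Robin couplings are atoms of $q$ at vertices. Put $\deg(x)=2$ for $x\notin\V$.

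\begin{thm}\label{thm:potential}
For two such measures $q,q'$ and $w=q'-q$,
\[
\sum_{n=1}^N\big(\lambda_n(q')-\lambda_n(q)\big)=\frac{2N}{|\Gamma|}\int_\Gamma\frac{dw(x)}{\deg(x)}+O\Big(1+\int_{\Gamma\setminus\V}\min\Big\{N,\frac1{\dist(x,\V)}\Big\}\,d|w|\Big),
\]
with a constant depending on $\Gamma,q,q'$.
\end{thm}

The remainder is always $o(N)$, and it is $O(\log N)$ if $w$ has a bounded density off $\V$. It is $O(1)$ if only the vertex couplings differ, whatever the common potential is.

For the distribution of the gaps we use the setting of \cite{BSS}. Thus $\sigma_v=\sigma\in(0,\infty)$ on a nonempty set $\VR\subset\V$, and $\sigma_v=0$ elsewhere. Vertices of degree two outside $\VR$ play no role, and we assume that they have been erased.

\begin{thm}\label{thm:distribution}
\leavevmode
\begin{enumerate}
\item For any edge lengths, $\frac1N\sum_{n\le N}\delta_{d_n}$ converges weakly to a probability measure $\mu_\sigma$. This measure is the sum of finitely many atoms and an absolutely continuous measure.
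\end{enumerate}
Suppose further that $E\ge2$ and that the edge lengths are linearly independent over $\Q$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The singular part of $\mu_\sigma$ is exactly $\big(\frac1{2|\Gamma|}\sum_{e\text{ loop}}\ell_e\big)\delta_0$. So $\mu_\sigma$ is absolutely continuous if and only if $\Gamma$ has no loops.
\item Exclude the graphs that have exactly one cycle, with exactly one vertex of degree greater than two on it. Then the support of $\mu_\sigma$ is an interval. In particular, a subsequence of $(d_n)$ converges to the mean value.
\end{enumerate}
\end{thm}

The existence of $\mu_\sigma$ appears in \cite[Thm.~1.8]{BSS}; we derive it again because we need its description. The last assertion of (3) was expected in \cite[\S6]{BSS}. Section \ref{sec:discussion} shows that rational independence is needed in (2), and that the exclusion is needed in (3).

Section \ref{sec:tools} recalls the tools we use. The local Weyl law is proved in Section \ref{sec:weyl}, and applied to the mean value in Section \ref{sec:mean}. Section \ref{sec:potential} contains a perturbation lemma and the proof of Theorem \ref{thm:potential}. Section \ref{sec:distribution} treats the distribution, and Section \ref{sec:discussion} gives counterexamples and open questions.

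\section{Review of tools and methods for proofs}\label{sec:tools}

\subsection{Eigenvalue sums and Riesz means}

The form of $H_\alpha$ extends the form with Dirichlet conditions at all edge ends, and the codimension is at most $2E$. The Dirichlet counting function is $\sum_e\lfloor k\ell_e/\pi\rfloor$. Hence, for $k\ge0$,
\begin{equation}\label{eq:count}
\frac{k|\Gamma|}\pi-E<\#\{n:\lambda_n\le k^2\}\le\frac{k|\Gamma|}\pi+2E .
\end{equation}
In particular, $k_n=\pi n/|\Gamma|+O(1)$. Define $R_\alpha(\lambda)=\sum_n\max(\lambda-\lambda_n,0)$. Then
\begin{equation}\label{eq:legendre}
\sum_{n=1}^N\lambda_n\ge N\lambda-R_\alpha(\lambda)\quad\text{for all }\lambda,\qquad\text{with equality for }\lambda\in[\lambda_N,\lambda_{N+1}].
\end{equation}
This duality was applied to the RNG of domains in \cite{FL}.

\subsection{The secular manifold}\label{sec:secular}

This subsection concerns $\sigma=0$; see \cite{KS,CdV,ABB}. Let $\hat e$ denote the reversal of a directed edge $e$. If $e$ ends at $v$ and $e'$ starts at $v$, put $S_{e'e}=2/\deg(v)-\delta_{e'\hat e}$. All other entries of the orthogonal matrix $S$ are zero. For $\kappa\in\T^E=(\R/2\pi\mathbb Z)^E$, let $z_e=z_{\hat e}=e^{i\kappa_e}$, let $z$ be the corresponding diagonal matrix, and set
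\[
\mathcal N(\kappa)=\ker(I-Sz),\qquad\Sigma=\{\kappa:\mathcal N(\kappa)\ne0\}.
\]
For $k>0$, the formula $f|_e(x)=a_ee^{ikx}+a_{\hat e}e^{ik(\ell_e-x)}$ identifies $\mathcal N(k\lv)$ with the eigenspace of $k^2$. For any $a\in\mathcal N(\kappa)$ we write
\[
m_e=|a_e|^2+|a_{\hat e}|^2,\qquad f(v)=a_e+z_ea_{\hat e}\quad(e\text{ starting at }v).
\]
An eigenfunction satisfies $|f|^2+k^{-2}|f'|^2=2m_e$ on $e$, and $\|f'\|=k\|f\|$. Therefore
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_e\ell_em_e,\qquad\|f\|_\infty^2\le\frac2{\lmin}\|f\|^2 .
\end{equation}

Call $\kappa\in\Sigma$ \emph{simple} if $\dim\mathcal N(\kappa)=1$. The simple points form a real analytic hypersurface with normal direction $(m_e)_e$, and $|a_e|=|a_{\hat e}|$ at these points. We also use the following theorem, which builds on \cite{Fri,BL}.

\begin{thm}[{\cite[App.~A]{ABB}, \cite[\S3]{Alon}}]\label{thm:generic}
Suppose that $\Gamma$ has no vertices of degree two and has rationally independent edge lengths. Then, for a set of indices $n$ of density one, $\lambda_n(0)$ is simple and its eigenfunction is either nonzero at every vertex or supported on a single loop.
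\end{thm}

\subsection{Subanalytic sets}\label{sec:subanalytic}

We use standard properties of globally subanalytic sets and functions \cite{vdDM}. These are the ones defined by first-order formulas involving polynomials and analytic functions restricted to compact boxes. Such a set has a dimension, which is preserved by subanalytic maps with finite fibers, and its boundary is a null set. Finitely many such functions on a box are simultaneously real analytic on each of finitely many connected open sets, which cover the box up to a null set. We also recall that a nonconstant real analytic function on a connected manifold has null critical set. It therefore maps absolutely continuous measures to absolutely continuous measures.

\section{Proof of Theorem \ref{thm:weyl}}\label{sec:weyl}

Near the vertices, the component of an eigenfunction along $u_j$ solves a scalar half-line problem. We compare the two spectral measures by a Chebyshev--Markov--Stieltjes inequality. For differential operators, inequalities of this type are due to Krein \cite{Krein}. We include the classical interpolation argument.

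Fix $t\in\R$ and $r>0$. Let $\varphi(x,\zeta)$ solve $-\varphi''=\zeta\varphi$ with $\varphi(0)=1$ and $\varphi'(0)=t$. For real $h\in L^2(0,r)$, put $\hat h(\zeta)=\int_0^rh(x)\varphi(x,\zeta)\,dx$. Call a positive measure $\rho$ on $\R$ \emph{admissible} if $\int\hat h^2\,d\rho=\|h\|^2$ for all such $h$.

\begin{lem}\label{lem:cms}
For each $\lambda\in\R$ there is an interval of length $\big(\int_0^r\varphi(x,\lambda)^2dx\big)^{-1}$ which contains $\rho((-\infty,\lambda))$ and $\rho((-\infty,\lambda])$ for every admissible $\rho$.
\end{lem}

\begin{proof}
Let $B(\zeta)=\varphi(r,\zeta)\varphi'(r,\lambda)-\varphi'(r,\zeta)\varphi(r,\lambda)$. This is the characteristic function of a regular Sturm--Liouville problem on $[0,r]$ that has $\lambda$ as an eigenvalue. It is entire of order $1/2$, with simple real zeros
\[
\zeta_1<\dots<\zeta_m=\lambda<\zeta_{m+1}<\cdots.
\]
By Hadamard's theorem, $B$ is a constant multiple of
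\[
b(\zeta)\prod_{i\le m}(\zeta-\zeta_i),\qquad\text{where}\quad b(\zeta)=\prod_{i>m}\frac{\zeta_i-\zeta}{\zeta_i-\lambda}.
\]
By Green's formula, $B(\zeta)/(\zeta-\zeta_i)$ is a nonzero multiple of the transform of $\varphi(\cdot,\zeta_i)$. Hence $bP$ is a transform $\hat h$ for every real polynomial $P$ of degree at most $m-1$. A real polynomial $Q$ of degree at most $2m-2$ is a sum of products of two such polynomials. By polarization, $\int b^2Q\,d\rho$ is therefore finite and the same for all admissible $\rho$.

All derivatives of $\psi_+=b^{-2}$ are nonnegative on $(-\infty,\lambda]$, since this holds for each factor of the product. The same is true of $\psi_-=b^{-2}/(\lambda-\zeta)$ on $(-\infty,\lambda)$. So the divided differences of these functions are nonnegative there.

Let $Q_+$, of degree at most $2m-2$, interpolate $\psi_+$ doubly at $\zeta_1,\dots,\zeta_{m-1}$ and simply at $\lambda$. Let $Q_-$, of degree at most $2m-3$, interpolate $\psi_-$ doubly at $\zeta_1,\dots,\zeta_{m-1}$; if $m=1$, take $Q_-=0$. The remainder formula for Hermite interpolation gives $Q_+\ge\psi_+$ and $Q_-\le\psi_-$ on $(-\infty,\lambda)$. Newton's formula gives $Q_\pm\ge0$ on $[\lambda,\infty)$. Thus $G_+=b^2Q_+$ and $G_-=b^2(\lambda-\zeta)Q_-$ satisfy
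\[
G_-\le\mathbf 1_{(-\infty,\lambda)}\le\mathbf 1_{(-\infty,\lambda]}\le G_+ ,
\]
and their integrals do not depend on $\rho$.

The polynomial $Q_+-(\lambda-\zeta)Q_-$ has degree at most $2m-2$, has double zeros at $\zeta_1,\dots,\zeta_{m-1}$, and equals $1$ at $\lambda$. Consequently $G_+-G_-=(\hat h/\hat h(\lambda))^2$ for $h=\varphi(\cdot,\lambda)$. Since $\hat h(\lambda)=\|h\|^2$, the integral of this function is $\|h\|^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Take $r=\lmin/2$, so that the $2E$ segments of length $r$ at the ends of the edges do not overlap. For $0\le x\le r$, let $F_n(x)\in\C^{2E}$ collect the values of $f_n$ at distance $x$ from these ends. By \eqref{eq:conditions},
\[
\langle F_n(x),u_j\rangle=\langle F_n,u_j\rangle\,\varphi(x,\lambda_n).
\]
Apply Parseval's identity to the function given by $h(x)u_j$ on the segments and by zero elsewhere. It shows that $\sum_n|\langle F_n,u_j\rangle|^2\delta_{\lambda_n}$ is admissible.

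The spectral measure of the half-line Laplacian with the condition $y'(0)=ty(0)$ is also admissible. It equals $\frac2\pi\frac{s^2}{s^2+t^2}\,ds$ in the variable $s=\sqrt\zeta>0$, with an additional mass $2|t|$ at $-t^2$ if $t<0$. Its mass on $(-\infty,k^2]$ is
\begin{equation}\label{eq:dPhi}
\frac2\pi\int_0^k\frac{s^2\,ds}{s^2+t^2}+2\max(-t,0)=\partial_t\Phi(t,k).
\end{equation}
Finally, $\varphi(x,k^2)=(1+t^2/k^2)^{1/2}\cos(kx-\phi)$ for some $\phi$. Hence
\[
\int_0^r\varphi(x,k^2)^2dx\ge\frac{k^2+t^2}{k^2}\Big(\frac r2-\frac1{2k}\Big)=\frac{k^2+t^2}{k^2}\cdot\frac{\lmin-2/k}4 ,
\]
and Lemma \ref{lem:cms} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:mean} and \ref{thm:general}}\label{sec:mean}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write
\begin{gather*}
D(k)=R_\alpha(k^2)-R_{\alpha'}(k^2),\qquad\Psi(k)=\sum_j\big(\Phi(\alpha_j',k)-\Phi(\alpha_j,k)\big),\\
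\Delta(k)=\sum_j|A(\alpha_j',k)-A(\alpha_j,k)|=\sum_j\Big|\int_{\alpha_j}^{\alpha_j'}\frac{k^2\,dt}{k^2+t^2}\Big|.
\end{gather*}
The last expression shows that $\Delta(k)$ is nondecreasing and that $\Delta(k)/k^2$ is nonincreasing. Also $|\Psi'|\le\frac2\pi\Delta$.

Vary one parameter $\alpha_j=t\in\R$, keeping the others fixed. The Riesz mean $R_\alpha(k^2)$ is the maximum of $\sum_i(k^2-h_t[g_i])$ over finite orthonormal families $(g_i)$, where $h_t$ is the quadratic form. The form domain does not depend on $t$, and $h_t$ is affine in $t$. So $R_\alpha(k^2)$ is convex in $t$, and $-\sum_{\lambda_n\le k^2}|\langle F_n,u_j\rangle|^2$ is a subgradient. A convex function is the integral of its subgradient. Moreover, the eigenvalues converge to those for $\alpha_j=\infty$ as $t\to\infty$, by monotone convergence of forms.

We may therefore pass from $\alpha$ to $\alpha'$ one coordinate at a time and integrate Theorem \ref{thm:weyl}. This gives
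\begin{equation}\label{eq:riesz}
|D(k)-\Psi(k)|\le\frac{4\Delta(k)}{\lmin-2/k},\qquad k>\frac2{\lmin}.
\end{equation}

Put $k_-=K-2\pi/\lmin$ and $k_+=K+\pi/\lmin$. Since $K\ge4\pi/\lmin$, we have $k_-\ge2\pi/\lmin$ and $k_+\le5K/4$. For $k\in[k_-,K]$, \eqref{eq:riesz} yields
\[
|D(k)-\Psi(K)|\le\Big(\frac4{1-1/\pi}+4\Big)\frac{\Delta(K)}{\lmin}.
\]
For $k\in[K,k_+]$, it yields
\[
|D(k)-\Psi(K)|\le\frac{25}{16}\Big(\frac4{1-1/(2\pi)}+2\Big)\frac{\Delta(K)}{\lmin}.
\]
Both constants are smaller than $11$.

By \eqref{eq:count} and $E\le|\Gamma|/\lmin$, we have $\lambda_N\le k_+^2$ and $\lambda_{N+1}>k_-^2$. So there is $k\in[k_-,k_+]$ with $k^2\in[\lambda_N,\lambda_{N+1}]$. There is a corresponding $k'\in[k_-,k_+]$ for $H_{\alpha'}$. Now \eqref{eq:legendre} gives
\[
D(k)\le\sum_{n=1}^N(\lambda_n'-\lambda_n)\le D(k'),
\]
and both outer terms are within $11\Delta(K)/\lmin$ of $\Psi(K)$.
\end{proof}

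\begin{proof}[Proof of Theorem \ref{thm:mean}]
Take $\alpha_v=0$ and $\alpha_v'=\sigma_v/\deg(v)$ in Theorem \ref{thm:general} to obtain \eqref{eq:mean}. By \eqref{eq:dPhi}, $|\partial_t\Phi(t,K)-2K/\pi|\le2|t|$. Thus
\begin{equation}\label{eq:linear}
|\Phi(t,K)-2Kt/\pi|\le t^2,\qquad|A(t,K)|\le|t|,
\end{equation}
and \eqref{eq:rate} follows.

For optimality, take a star with $d\ge2$ edges of length $\ell$ and coupling $\sigma\in(0,\infty]$ at the center only. Put $t=\sigma/d$ and $N=md+1$. Then $\lambda_N(0)=(\pi m/\ell)^2$, and $\lambda_N(\sigma)=k^2$ with $k\ell=\pi m+\arctan(t/k)$. As $m\to\infty$, uniformly in $t$,
\[
d_N=\frac{2+o(1)}\ell A(t,K),\qquad\Phi(t,K)-\Phi\Big(t,K-\frac\pi{d\ell}\Big)=\frac{2+o(1)}{d\ell}A(t,K).
\]
So at one of the indices $N-1$ and $N$, the left side of \eqref{eq:mean} is at least $(1-1/d-o(1))A(t,K)/\ell$. As $d$ is arbitrary, the constant cannot be smaller than $1$, in any regime of positive couplings. For fixed finite $\sigma$, the same computation shows that $d_n$ does not converge to its mean. Hence the left side of \eqref{eq:rate} is not $o(1/N)$.
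\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Replacing all finite $\alpha_j$ by zero gives an operator that depends only on the form domain. Comparing both operators with it, and using \eqref{eq:linear}, proves the last assertion.

Replacing all $\alpha_j$ by zero gives an operator that does not depend on the basis. Since $\Phi(\infty,K)=K^2/2$, comparison with it proves the first formula.

Finally, $\lambda_n'-\lambda_n=\frac{2\pi n}{|\Gamma|}(k_n'-k_n)+O(1)$ by \eqref{eq:count}. Thus
\[
\sum_{n\le N}n(k_n'-k_n)=\frac{\pi(p'-p)}{4|\Gamma|}N^2+O(N),
\]
and summation by parts gives the second formula.
\end{proof}

\section{Proof of Theorem \ref{thm:potential}}\label{sec:potential}

In this section, $\lambda_n=k_n^2$ and $f_n$ are the eigenvalues and real orthonormal eigenfunctions for $q=0$. Let $W$ be the form $\int|f|^2dq$. Its matrix elements $W_{nm}=\int f_nf_m\,dq$ satisfy $|W_{nm}|\le C$, by \eqref{eq:norm}. Write $d_n=\lambda_n(q)-\lambda_n$.

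\begin{lem}\label{lem:perturbation}
\leavevmode
\begin{enumerate}
\item[(a)] The sequence $d_n$ is bounded.
\item[(b)] Fix $\delta>0$. Let $I$ be the set of indices of an eigenvalue $k^2$, and suppose that $|k_m-k|\ge\delta$ for all $m\notin I$. Then the gaps $(d_n)_{n\in I}$ differ from the ordered eigenvalues of $(W_{nm})_{n,m\in I}$ by $o(1)$ as $k\to\infty$.
\item[(c)] $\sum_{n\le N}d_n=\sum_{n\le N}W_{nn}+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $k$ and $\delta$, let $I=\{m:|k_m-k|<\delta\}$. By \eqref{eq:count}, $|I|$ is bounded and
\begin{equation}\label{eq:eps}
\varepsilon:=\sum_{m\notin I}|\lambda_m-k^2|^{-1}=O_\delta\Big(\frac{\log k}k\Big).
\end{equation}
Let $f=\sum c_mf_m$ be in the form domain, and let $f_I$ be its part with indices in $I$. Put $X=\sum_{m\in I}|c_m|$ and $Y=\sum_{m\notin I}|c_m|$. Then $|W[f]-W[f_I]|\le C(2XY+Y^2)$, so the Cauchy--Schwarz inequality gives
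\[
|W[f]-W[f_I]|\le C|I|\sqrt\varepsilon\,\|f_I\|^2+C(\sqrt\varepsilon+\varepsilon)\sum_{m\notin I}|\lambda_m-k^2||c_m|^2 .
\]
For large $k$, the perturbed form minus $k^2$ thus lies between two block diagonal forms. Their blocks on $I$ are
\[
\operatorname{diag}(\lambda_m-k^2)+(W_{nm})\pm o(1).
\]
Their other blocks are diagonal, with entries $\lambda_m-k^2\pm\frac12|\lambda_m-k^2|$. These entries have the sign of $\lambda_m-k^2$ and modulus at least $\delta k/2$. The min-max principle now gives (b). With $k=k_n$ and $\delta=1$, it gives (a).

For (c), note that by \eqref{eq:count} there is $\delta>0$ such that the indices $N$ with $k_{N+1}-k_N\ge\delta$ have bounded gaps. By (a), it suffices to treat these $N$. We use a density matrix argument of the kind found in \cite{FLLS}.

Let $P$ and $Q$ be the projections onto the first $N$ unperturbed and perturbed eigenfunctions. Let $\gamma_{nm}$ be the matrix of $\gamma=Q-P$ in the basis $(f_n)$. Its diagonal block on $n,m\le N$ is negative semidefinite, and its block on $n,m>N$ is positive semidefinite. From $Q^2=Q$ we get $(\gamma^2)_{nn}=|\gamma_{nn}|$. Put $k=(k_N+k_{N+1})/2$ and $a_n=|\lambda_n-k^2|$. Since $\gamma$ has trace zero,
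\[
T:=\sum_n\lambda_n\gamma_{nn}=\sum_na_n|\gamma_{nn}|=\frac12\sum_{n,m}(a_n+a_m)|\gamma_{nm}|^2 .
\]
The quantity to be estimated is
\[
Z:=\sum_{n\le N}(d_n-W_{nn})=T+\sum_{n,m}W_{nm}\gamma_{nm}.
\]
The variational principle gives $Z\le0$.

In the diagonal blocks, $|\gamma_{nm}|^2\le|\gamma_{nn}\gamma_{mm}|$. These blocks therefore contribute to the last sum at most
\[
C\Big(\sum_n|\gamma_{nn}|^{1/2}\Big)^2\le CT\sum_na_n^{-1}.
\]
By \eqref{eq:eps}, this is at most $T/2$ for large $N$. The off-diagonal blocks contribute at most $2C\sqrt{T\Lambda}$, where
\[
\Lambda=\sum_{n\le N<m}\frac1{\lambda_m-\lambda_n}\le C'\sum_{n\le N<m}\frac1{m(m-n)}\le4C'.
\]
Here we used $k_m-k_n\ge c(m-n)$ and $k_m\ge cm$, and then split the sum at $m=2N$. Hence $Z\ge T/2-2C\sqrt{T\Lambda}\ge-2C^2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Let $e_N(x)=\sum_{n\le N}f_n(x)^2$. Applying Lemma \ref{lem:perturbation}(c) to $q$ and to $q'$ shows that the sum in the theorem equals $\int e_N\,dw+O(1)$.

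Given $x$, declare it a vertex, and let $\ell_x$ be the length of the shortest edge of the resulting graph. Thus $\ell_x=\lmin$ for $x\in\V$, and $\ell_x=\min(\lmin,\dist(x,\V))$ otherwise. If $k_N\ell_x\ge4$, both versions of Theorem \ref{thm:weyl}, with $t=0$ and $k=k_N$, give
\[
\deg(x)e_N(x)=\frac{2k_N}\pi+O(1/\ell_x).
\]
In all cases $e_N(x)=O(N)$, by \eqref{eq:norm}. Therefore
\[
e_N(x)=\frac{2N}{|\Gamma|\deg(x)}+O\big(\min\{N,1/\ell_x\}\big)
\]
uniformly in $x$. Integrating against $w$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:distribution}}\label{sec:distribution}

For $\kappa\in\Sigma$, let $g_1(\kappa)\le g_2(\kappa)\le\cdots$ be the eigenvalues on $\mathcal N(\kappa)$ of the form $\sum_{v\in\VR}|f(v)|^2$ relative to the form $\sum_e\ell_em_e$. They are uniformly bounded. At a simple point there is just one, namely
\[
g(\kappa)=\frac{\sum_{v\in\VR}|f(v)|^2}{\sum_e\ell_em_e}.
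\]

\subsection{Arbitrary edge lengths}

We use the ergodic method of Barra and Gaspard \cite{BG}. Let $T\subset\T^E$ be the closure of the line $\R\lv$, with its Haar probability measure. For $\kappa\in T$, put
\[
\nu_\kappa=\sum_{s\in[0,1):\ \kappa+s\lv\in\Sigma}\ \sum_i\delta_{\sigma g_i(\kappa+s\lv)} .
\]
The eigenphases of $Sz$ increase along the flow, with speeds between $\lmin$ and $\max_e\ell_e$. So these sums have a bounded number of terms.

By Section \ref{sec:subanalytic}, $T$ is covered up to a null set by finitely many connected open sets, on each of which the number of terms is constant and their locations are real analytic. On such a set, each location is either constant or maps Haar measure to an absolutely continuous measure. Thus
\begin{equation}\label{eq:mu}
\mu_\sigma:=\frac\pi{|\Gamma|}\int_T\nu_\kappa\,d\kappa
\end{equation}
has the form claimed in (1).

Assign the numbers $g_i(k\lv)$, in increasing order, to the indices $n$ with $k_n=k$, and call them $g^{(n)}$. For continuous $h$, the function $\kappa\mapsto\int h\,d\nu_\kappa$ is Riemann integrable. So Weyl's equidistribution theorem gives $\frac1K\int_0^K\nu_{k\lv}\,dk\to\int_T\nu_\kappa\,d\kappa$ weakly. Each $k_n\in[1,K]$ is counted on the left with weight $1/K$. By \eqref{eq:count}, it follows that $\frac1N\sum_{n\le N}\delta_{\sigma g^{(n)}}\to\mu_\sigma$.

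It remains to replace $\sigma g^{(n)}$ by $d_n$. For $\delta<1$, let $Z_\delta$ be the set of $\kappa\in T$ for which $\kappa+s\lv\in\Sigma$ at two distinct $s\in[-1,2]$ less than $\delta$ apart. These sets are subanalytic and decrease to the empty set as $\delta\downarrow0$, so their measures tend to zero. If $0<|k_m-k_n|<\delta$ for some $m$, then $k\lv\in Z_\delta$ for all $k\in(k_n-1,k_n]$. By equidistribution and \eqref{eq:count}, such indices $n$ have upper density at most a constant times the measure of $Z_\delta$. Along the other indices, $d_n-\sigma g^{(n)}\to0$, by Lemma \ref{lem:perturbation}(b) and \eqref{eq:norm}. Letting $\delta\to0$ proves (1).

\subsection{Independent edge lengths: reductions}

Suppose first that $\Gamma$ is a circle, with $M\ge2$ Robin vertices at positions $0=x_1<\dots<x_M$. Its positive wave numbers are $k=2\pi n/|\Gamma|$, and each is double. We have
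\[
g_{1,2}=\frac1{|\Gamma|}\Big(M\pm\Big|\sum_je^{2ikx_j}\Big|\Big).
\]
The phases with $j\ge2$ equidistribute on $\T^{M-1}$. Hence $\mu_\sigma$ is absolutely continuous with support $[0,2M\sigma/|\Gamma|]$. This proves (2) and (3) for the circle.

Otherwise, erase the $M\ge0$ vertices of degree two to obtain a graph $\Gamma_0$. Regard them as marked points, at positions $x_j$ on edges $e_j$. From now on $E,\lv,\Sigma$ refer to $\Gamma_0$. The numbers $\ell_e$ and $x_j$ are rationally independent. The torus of $\Gamma$ becomes $\T^E\times\T^M$, with coordinates $(\kappa,\theta)$, and its secular manifold is $\Sigma\times\T^M$. At simple points,
\begin{equation}\label{eq:marked}
g(\kappa,\theta)=g_0(\kappa)+\frac{\sum_j2m_{e_j}\cos^2(\theta_j-\phi_j(\kappa))}{\sum_e\ell_em_e},
\end{equation}
where the $\phi_j$ are phases and $g_0$ is the contribution of the Robin vertices of $\Gamma_0$.

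Define the Barra--Gaspard measure of $X\subset\Sigma$ by
\[
\omega(X)=\frac\pi{|\Gamma|}\int_{\T^E}\#\{s\in[0,1):\kappa+s\lv\in X\}\,d\kappa .
\]
On simple points, $\omega$ has a positive density with respect to surface measure. For subanalytic $X$, $\omega(X)$ is the density of the distinct wave numbers $k$ with $k\lv\in X$. It vanishes exactly when $\dim X<E-1$, because the map $(\kappa,s)\mapsto\kappa-s\lv$ on $X\times[0,1)$ has finite fibers.

Let $\gen$ consist of the simple points at which $f$ is nonzero at all vertices of $\Gamma_0$. For a loop $e$ of $\Gamma_0$, let $\Sigma^e$ consist of the simple points at which $a$ is supported on $e$. By Theorem \ref{thm:generic}, the rest of $\Sigma$ has dimension less than $E-1$. So, by \eqref{eq:mu}, $\mu_\sigma$ is the image under $\sigma g$ of $\omega\times d\theta$, restricted to $(\gen\cup\bigcup_e\Sigma^e)\times\T^M$, where $d\theta$ is normalized.

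The eigenfunctions supported on a loop $e$ are $\sin(2\pi nx/\ell_e)$. Thus $\kappa_e=0$ and $g_0=0$ on $\Sigma^e$, and $\omega(\Sigma^e)=\ell_e/(2|\Gamma|)$. The loops without marked points are precisely the loops of $\Gamma$, and they give the atom stated in (2).

On $\gen$, all $m_e$ are positive. If $M\ge1$, then \eqref{eq:marked} is a nonconstant trigonometric polynomial in $\theta$, both on $\gen$ and on the sets $\Sigma^e$ of marked loops. This proves (2) for $M\ge1$. For fixed $\kappa$, the range of \eqref{eq:marked} is an interval with left endpoint $g_0(\kappa)$. Since $g_0$ is real analytic on $\gen$, it remains to prove the following lemma.

\begin{lem}\label{lem:range}
\leavevmode
\begin{enumerate}
\item[(a)] The closure of the range of $g_0$ on $\gen\cup\bigcup_e\Sigma^e$ is an interval, unless $\Gamma_0$ has exactly one cycle and this cycle is a loop.
\item[(b)] If $M=0$ and $E\ge2$, then $g_0$ is not constant on any nonempty open subset of $\gen$.
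\end{enumerate}
\end{lem}

\subsection{Proof of Lemma \ref{lem:range}}

\subsubsection*{Step 1: the two sheets over an edge}
Fix an edge $e$ and write $\kappa=(\kappa_e,\kappa')$. Split $a=(a^{(1)},a^{(2)})$ with $a^{(1)}=(a_e,a_{\hat e})$, and split $S$ accordingly. The polynomial $\det(I-S_{22}z')$ equals $1$ at $z'=0$, so it is nonzero on a dense open subset of the torus. There the equation $a=Sza$ becomes
\begin{gather*}
a^{(2)}=(I-S_{22}z')^{-1}S_{21}z_ea^{(1)},\qquad a^{(1)}=z_e\tilde S(z')a^{(1)},\\
\tilde S=S_{11}+S_{12}z'(I-S_{22}z')^{-1}S_{21}.
\end{gather*}
The $2\times2$ matrix $\tilde S$ is unitary, because $Sz$ is.

Remove also the hyperplanes $\kappa_{e'}=0$ for the loops $e'\ne e$, and the closure of the projection of the exceptional part of $\Sigma$. This leaves a dense open set $\Omega\subset\T^{E-1}$. Over each $\kappa'\in\Omega$ lie exactly two points of $\Sigma$, corresponding to the two eigenvalues of $\tilde S$. Each of them belongs to $\gen$ or, if $e$ is a loop, possibly to $\Sigma^e$. On these two sets $m_e>0$, so the projection $\kappa\mapsto\kappa'$ is a local diffeomorphism. In particular, the points over $\Omega$ are dense in them. Let $g_-(\kappa')\le g_+(\kappa')$ be the values of $g_0$ at the two points.

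We claim that $s=g_++g_-$ and $p=g_+g_-$ are rational functions of $z'$. If $w_1,w_2$ are the eigenvalues of $\tilde S$, the orthogonal projection onto the first eigenvector is $(\tilde S-w_2)/(w_1-w_2)$. The numerator and denominator of $g_0$ are Hermitian forms in $a^{(1)}$. Their coefficients are rational in $z'$ and $z_e=w_1^{-1}$, because $\bar z=1/z$ on the torus. Evaluating them as traces against the projection, we find that the two values of $g_0$ are $\mathcal R(z',w_1,w_2)$ and $\mathcal R(z',w_2,w_1)$ for a single rational function $\mathcal R$. Their symmetric functions are rational in $z'$, $\operatorname{tr}\tilde S$ and $\det\tilde S$, which proves the claim.

In the coordinates $\tan(\kappa_j/2)\in\R$, both $s$ and $p$ are bounded real rational functions. Write such a function as a quotient of coprime polynomials. By boundedness, every real zero of the denominator is a zero of the numerator. These zeros therefore form a set of codimension at least two, which does not disconnect $\R^{E-1}$. It follows that
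\[
g_\pm=\tfrac12\big(s\pm\sqrt{s^2-4p}\big)
\]
extend continuously to a connected dense open set. Hence the closures $J_\pm$ of $g_\pm(\Omega)$ are intervals.

\subsubsection*{Step 2: at least two independent cycles}
Choose $e$ on a cycle. Then $\Gamma_0\setminus e$ is connected and still contains a cycle. Let $\kappa_*'$ equal $\pi$ on one edge of that cycle and $0$ on all other edges.

Take any $\kappa_e$ and any $a\in\mathcal N(\kappa_e,\kappa_*')$. The values of $f$ at the two ends of an edge are equal if its phase is $0$, and opposite if its phase is $\pi$. Going around the cycle shows that $f$ vanishes at its vertices. By connectivity, $f$ vanishes at every vertex. Compactness of the set of pairs $(\kappa,a)$ with $a\in\mathcal N(\kappa)$ and $\|a\|=1$ now gives
\begin{equation}\label{eq:zero}
g_\pm(\kappa')\to0\qquad\text{as }\kappa'\to\kappa_*'.
\end{equation}
So both $J_+$ and $J_-$ contain $0$. Since $g_0=0$ on all loop sets, (a) follows.

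If $g_0=c$ on an open subset of $\gen$, then the rational function $c^2-sc+p$ vanishes on an open set, and hence identically. By \eqref{eq:zero}, $c=0$. This is impossible when $M=0$, since then $g_0>0$ on $\gen$. This proves (b) in the present case.

\subsubsection*{Step 3: at most one cycle}
Now $\Gamma_0$ has a vertex of degree one. Let $e$ be the edge directed to it from its neighbor $u$. The change
\[
(\kappa_e,a_e,a_{\hat e})\mapsto(\kappa_e+\pi,a_e,-a_{\hat e})
\]
preserves the equation $a=Sza$, all the $m_j$, and all the $|f(v)|$. So $g_+=g_-=s/2$ and $J_+=J_-$. This proves (a) if there is no loop.

For (b), note that $E\ge2$ forces $\deg(u)\ge3$. Suppose that $g_0=c>0$ on an open subset of $\gen$. Then $s/2=c$ identically.

Normalize $a$ by $z_ea_{\hat e}=1$. Then $a^{(2)}$ and $a_e=\eta(z'):=\tilde S_{e\hat e}(z')$ are rational functions of $z'$ with rational coefficients. The function $\eta$ is analytic at $z'=0$, and
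\begin{equation}\label{eq:reflection}
\eta(0)=\frac2{\deg(u)}-1\ne0 .
\end{equation}
At the leaf we have $a_{\hat e}=z_ea_e$. So the equation of $\Sigma$ over $\Omega$ is $z_e^2\eta(z')=1$. Moreover, $m_e=2$, $f(u)=1+\eta$, and $|f|^2=4$ at the leaf.

The points of $\Omega$ with $z'\in\Q(i)^{E-1}$ are dense. At these points, all $m_j$ and $b=\sum_{v\in\VR}|f(v)|^2$ are rational numbers, and
\[
\sum_j\ell_j\frac{m_j}b=\frac1c.
\]
By rational independence of the lengths, the vector $(m_j/b)_j$ is the same at all these points. Since $m_e=2$, each $m_j$ is constant on $\Omega$, and this constant is positive.

On the other hand, $(m_j)_j$ is normal to the hypersurface $2\kappa_e+\arg\eta=0$. Hence, for $j\ne e$,
\[
m_j=\frac{\partial\arg\eta}{\partial\kappa_j}=\frac{z_j\,\partial_{z_j}\eta}{\eta}.
\]
The rational function on the right is therefore identically equal to a positive constant. But it vanishes at $z'=0$, by \eqref{eq:reflection}. This contradiction completes the proof of Lemma \ref{lem:range}, and of Theorem \ref{thm:distribution}.\qed

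\section{Discussion and open questions}\label{sec:discussion}

\subsection*{The absolute continuity conjecture}
By Theorem \ref{thm:distribution}(2), a single loop is enough to produce an atom. With incommensurate but rationally dependent lengths, the conjecture can fail completely, even on a tree.

Take a star with edge lengths $a,a,b,b$, where $a/b\notin\Q$, and let $\VR$ be its four leaves. The Neumann wave numbers form three progressions:
\[
\frac{\pi n}{a+b},\qquad\frac{\pi(n+1/2)}a,\qquad\frac{\pi(n+1/2)}b.
\]
In the first, the eigenfunction has amplitudes of equal modulus on all four edges. In the other two, it is supported on a pair of equal edges. The corresponding values of $g$ are $4/(a+b)$, $2/a$ and $2/b$. Hence
\[
\mu_\sigma=\frac12\,\delta_{4\sigma/(a+b)}+\frac a{2(a+b)}\,\delta_{2\sigma/a}+\frac b{2(a+b)}\,\delta_{2\sigma/b}
\]
is purely atomic. We do not locate the atoms for general rationally dependent lengths.

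\subsection*{The mean value need not lie in the support}
Take an edge of length $\ell_1$ attached to a loop of length $\ell_2$, with $\ell_1/\ell_2\notin\Q$, and let both vertices be Robin vertices. The loop eigenfunctions have $g=0$. The other eigenfunctions are symmetric on the loop. With $y=\tan(\kappa_2/2)$, they satisfy $\tan\kappa_1=-2y$ and
\[
g=\frac{2(2+4y^2)}{\ell_1(1+4y^2)+\ell_2(1+y^2)} .
\]
This lies between $4/|\Gamma|$ and $8/(4\ell_1+\ell_2)$. If $\ell_1<2\ell_2$, both endpoints exceed $8/(3|\Gamma|)$. So the mean value $8\sigma/(3|\Gamma|)$ falls in a gap of the support of $\mu_\sigma$. The exclusion in Theorem \ref{thm:distribution}(3) is therefore necessary, and the expectation in \cite[\S6]{BSS} that the support contains the mean fails for this graph.

\subsection*{The $\delta'$ condition}
Consider a vertex at which $f'$ is continuous and $\sum_ef|_e(v)=\beta f'(v)$. This corresponds to $\alpha_j=\deg(v)/\beta$ on the constant vector, and to $\alpha_j=0$ on its orthogonal complement. Passing from $\beta\ne0$ to $\beta=0$ raises $p$ by one.

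By Corollary \ref{cor:pairs}, the mean of $k_n(0)-k_n(\beta)$ is $\pi/(2|\Gamma|)$ times the number of such vertices. The convergence of this mean was observed numerically in \cite[\S9]{BSS}, and its value was left open there. The same corollary gives the rate of the divergence of the mean eigenvalue difference proved in \cite{BK2}.

\subsection*{Constants}
The best constant in \eqref{eq:mean} lies between $1$ and $11$, and we do not know its value. We have also not shown that the logarithmic remainders in Corollary \ref{cor:pairs} and after Theorem \ref{thm:potential} are optimal.

\end{document}
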